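# A short proof of the integral PBW theorem for untwisted quantum affine algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavarini proved that ordered products of divided powers of root vectors form a basis of Lusztig's form of an untwisted quantum affine algebra, over a certain localization of $\mathbb C[q]$. We give a short proof that is uniform in all untwisted types. It also yields the stronger theorem over $\mathbb Z[q,q^{-1}]$ of Beck–Chari–Pressley and Beck–Nakajima. A weight argument reduces the problem to one rank-one identity, whose right-hand side is a Hall–Littlewood function.

## 1. Introduction

Let $U$ be an untwisted quantum affine algebra, and let $A=\mathbb Z[q,q^{-1}]$. Beck [Be1, Be2] constructed a PBW basis of $U^+$ over $\mathbb Q(q)$. The integral PBW problem is to turn it into a basis of Lusztig's divided power form. The analogue at $q=1$ was solved by Garland [Gar] and Mitzman [Mi].

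**Known results.** The following three solutions all build on Beck's construction.

- Gavarini [Gav, Theorems 4.7 and 4.8] treats all untwisted types, over the ring of rational functions regular at $1$ and at certain roots of unity of odd order. His duality argument uses Damiani's computation of the Hopf pairing on PBW monomials [Da], the Beck–Kac integral form and its stability under the coproduct [BK], and the Chari–Pressley integrality theorem for imaginary root vectors [CP]. It also inverts quantum Cartan determinants, which are computed type by type.
- Beck, Chari and Pressley [BCP, Theorem 2] obtain a basis over $A$ in the simply laced types. They use the identities of [CP] and further explicit commutation relations between root vectors. They also identify the imaginary part with symmetric functions.
- Beck and Nakajima [BN] obtain a basis over $A$ in all affine types. Their proof uses the canonical basis and extremal weight modules in an essential way.

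In symmetric types there are also constructions of PBW and monomial bases through Hall algebras and quiver geometry, for example [LXZ, SZ].

**What is new.** The theorem over $A$ is due to [BCP, BN]. Our contribution is a proof that needs none of the tools in the list above. It uses no pairing, coproduct, representation theory, canonical basis or case analysis. It rests on two observations.

1. *The imaginary part is determined in rank one* (§3.3). A monomial in the generators ends in some $E_i^{(n)}$. Expand the rest of it in Beck's basis. For weight reasons, the only real root vectors that can contribute to the purely imaginary component are the $E_{k\delta-\alpha_i}$.
2. *Each contribution is a unit times a Hall–Littlewood function* $P_\lambda$ (Lemma 4).

The $P_\lambda$ form an integral basis of the ring of symmetric functions. So one identity proves both that the proposed basis lies in Lusztig's form and that it spans it.

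As a by-product, §5 shows that Gavarini's Conjecture B is false.

## 2. Notation, background and statements

### 2.1. The algebra

Let $I=I_0\cup\{0\}$ index an untwisted affine Dynkin diagram. Let $\Phi_0^+$ be the set of positive roots of the finite root system, $\theta$ its highest root, and $\delta=\alpha_0+\theta$.

Let $U$ be the quantum group over $\mathbb Q(q)$ with generators $E_i,F_i,K_i^{\pm1}$ $(i\in I)$, and let $U^+,U^0,U^-$ be its usual subalgebras. Write $q_i=q^{(\alpha_i|\alpha_i)/2}$ and

$$[n]_i=\frac{q_i^n-q_i^{-n}}{q_i-q_i^{-1}},\qquad E_i^{(n)}=\frac{E_i^n}{[n]_i!},\qquad \begin{bmatrix}K_i;c\\ m\end{bmatrix}=\prod_{s=1}^m\frac{q_i^{c-s+1}K_i-q_i^{s-c-1}K_i^{-1}}{q_i^s-q_i^{-s}}.$$

Lusztig's form $U_A$ is the $A$-algebra generated by all $E_i^{(n)},F_i^{(n)},K_i^{\pm1}$. Its subalgebras $U_A^+$ and $U_A^-$ are generated by the $E_i^{(n)}$ and the $F_i^{(n)}$ respectively. Its subalgebra $U_A^0$ is generated by the $K_i^{\pm1}$ and the brackets above.

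We use Lusztig's braid automorphisms $T_i$, for which $T_i(E_i)=-F_iK_i$ and $T_i^{-1}(E_i)=-K_i^{-1}F_i$.

### 2.2. Root vectors

Following [Be2], fix a sequence $(i_k)_{k\in\mathbb Z}$ that periodically repeats a reduced word for a strictly dominant translation in the affine Weyl group. (Section 5.2 discusses this choice.) Put

$$E_{\beta_k}=\begin{cases}T_{i_0}^{-1}\cdots T_{i_{k+1}}^{-1}(E_{i_k})&k\le0,\\ T_{i_1}\cdots T_{i_{k-1}}(E_{i_k})&k\ge1,\end{cases}\qquad E_{\beta_k}^{(n)}=\frac{E_{\beta_k}^n}{[n]_{i_k}!}.$$

These elements lie in $U^+$. The weights $\beta_k$ enumerate the positive real roots:

$$\{\beta_k\}_{k\le0}=\{r\delta+\alpha: r\ge0,\ \alpha\in\Phi_0^+\},\qquad \{\beta_k\}_{k\ge1}=\{r\delta-\alpha: r\ge1,\ \alpha\in\Phi_0^+\}.$$

For finitely supported sequences $a,b$ of nonnegative integers, put

$$X_a=E_{\beta_0}^{(a_0)}E_{\beta_{-1}}^{(a_{-1})}\cdots,\qquad Y_b=\cdots E_{\beta_2}^{(b_2)}E_{\beta_1}^{(b_1)}.$$

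The imaginary root vectors $E_{r\delta,i}$, for $r\ge1$ and $i\in I_0$, are defined by

$$\exp\Big((q_i-q_i^{-1})\sum_{r\ge1}E_{r\delta,i}z^r\Big)=1+(q_i-q_i^{-1})\sum_{k\ge1}\big(E_{k\delta-\alpha_i}E_i-q_i^{-2}E_iE_{k\delta-\alpha_i}\big)z^k.\tag{1}$$

This is [Gav, (2.1)]. As there, put $\hat E_{r\delta,i}=\frac r{[r]_i}E_{r\delta,i}$. Let $H$ be the $\mathbb Q(q)$-algebra generated by the imaginary root vectors.

### 2.3. Quoted facts

**(F1)** [L2, 3.1.9, §3.2, 37.1.3]. Multiplication $U^\mp\otimes U^0\otimes U^\pm\to U$ is bijective, and $U_A=U_A^\mp U_A^0U_A^\pm$. The $T_i^{\pm1}$ preserve $U_A$.

The counit $\varepsilon$ maps $U_A$ to $A$. Applying $\varepsilon\otimes\varepsilon\otimes1$ therefore gives $U_A\cap U^\pm=U_A^\pm$. In particular $X_a,Y_b\in U_A^+$.

**(F2)** [Be2, Proposition 3, equation (3), Lemma 5]. The algebra $H$ is a polynomial algebra on the $E_{r\delta,i}$. The $\mathbb Q(q)$-span of the $X_a$ is a subalgebra. Every $u\in U^+$ has a unique finite expansion

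$$u=\sum_{a,b}X_a\,h_{ab}\,Y_b,\qquad h_{ab}\in H.\tag{2}$$

**(F3)** [Be2, Lemma 2], [L2, §40.1]. Put $S_k=T_{i_k}\cdots T_{i_0}$ for $k\le0$, and $S_k=T_{i_k}^{-1}\cdots T_{i_1}^{-1}$ for $k\ge1$. Then $S_k(H)\subset U^+$. Also $S_k(E_{\beta_l})\in U^+$, unless $k\le l\le0$ or $1\le l\le k$.

**(F4)** [Be1, Lemma 4.2(a)]. For $i\in I_0$ and $r,k\ge1$,

$$[E_{r\delta,i},E_{k\delta-\alpha_i}]=-\frac{[2r]_i}{r}E_{(k+r)\delta-\alpha_i}.$$

Facts (F2)–(F4) belong to Beck's construction over the field. They say nothing about integral forms.

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Z$ in $x_1,x_2,\dots$, with power sums $p_r$. Put

$$Q(z)=\sum_{k\ge0}g_kz^k=\exp\Big(\sum_{r\ge1}\frac{1-t^r}{r}p_rz^r\Big),\qquad G_n=\prod_{j=1}^nQ(z_j)\prod_{l<j}\frac{1-z_j/z_l}{1-tz_j/z_l}.$$

Such expressions are always expanded as power series in $z_1,z_2/z_1,\dots,z_n/z_{n-1}$. We write $[z^{\mathbf k}]$ for the coefficient of $z_1^{k_1}\cdots z_n^{k_n}$.

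**(F5)** [M, Chapter III, (2.7), (2.10)–(2.12), (2.15)]. The Hall–Littlewood functions $P_\lambda(x;t)$ form a $\mathbb Z[t]$-basis of $\Lambda[t]$. If the partition $\lambda$ has $n$ parts, $n_k$ of which equal $k$, then

$$[z^\lambda]G_n=\Big(\prod_{k\ge1}\prod_{s=1}^{n_k}(1-t^s)\Big)P_\lambda(x;t).$$

### 2.4. The theorems

For $i\in I_0$, define a $\mathbb Q(q)$-algebra embedding

$$\rho_i:\mathbb Q(q)\otimes\Lambda\to H,\qquad \rho_i(p_r)=-q_i^{-r}\hat E_{r\delta,i}.$$

Let $L$ be the $A$-algebra generated by all the $\rho_i(\Lambda)$. By (F2), $L\cong A\otimes\Lambda^{\otimes I_0}$.

**Theorem 1.** *We have $H\cap U_A=L$ and*

$$U_A^+=\bigoplus_{a,b}X_a\,L\,Y_b.$$

*Thus the $X_afY_b$, with $f$ running through any $A$-basis of $L$, form an $A$-basis of $U_A^+$. The same holds with all factors in the reverse order.*

Let $B_+$ be the set of monomials

$$X_a\cdot\prod_{r,i}\frac{\hat E_{r\delta,i}^{\,c_{r,i}}}{c_{r,i}!}\cdot Y_b,$$

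where the $c_{r,i}\ge0$ are almost all zero. Let $\Omega$ be the $\mathbb Q$-linear anti-automorphism of $U$ that exchanges $E_i$ with $F_i$ and inverts $K_i$ and $q$. Define $B_-$ like $B_+$, using the images of the root vectors under $\Omega$. Let

$$B_0=\Big\{\prod_{i\in I}K_i^{e_i}\begin{bmatrix}K_i;0\\ m_i\end{bmatrix}:\ e_i\in\{0,1\},\ m_i\ge0\Big\}.$$

This is Lusztig's $A$-basis of $U_A^0$ [L1, Theorem 6.7]. Only the $\mathfrak{sl}_2$ case of that result is needed, because $U_A^0$ is a tensor product over $i\in I$.

**Theorem 2.** *Let $R$ be any ring with $\mathbb Q[q,q^{-1}]\subset R\subset\mathbb C(q)$. Then $B_\pm$ is an $R$-basis of $RU_A^\pm$. Both $B_+B_0B_-$ and $B_-B_0B_+$ are $R$-bases of Lusztig's form $RU_A\subset\mathbb C(q)\otimes_{\mathbb Q(q)}U$. The order of the factors in $B_+$ or in $B_-$ may be reversed.*

For Gavarini's ring $R$, this is [Gav, Theorems 4.7 and 4.8], with a misprint in the toral factor corrected (see §5.1).

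## 3. Proof of Theorem 1

### 3.1. Removing real root vectors

The first lemma is known in substance; compare [Ki, Ta]. We prove it by the Levendorskii–Soibelman device of applying a braid operator and then the triangular decomposition, as in [Be2, Proposition 7].

**Lemma 3.** *If $u\in U_A^+$, then every coefficient $h_{ab}$ in (2) lies in $U_A$. Every element of $U^+$ also has a unique expansion with all factors reversed, and the same assertion holds for that expansion.*

*Proof.* Fix $k$ and put $j=i_k$. Suppose that

$$w=\sum_nE_{\beta_k}^{(n)}w_n\in U_A,\qquad\text{with all } S_k(w_n)\in U^+.$$

We claim that every $w_n$ lies in $U_A$. Since $S_k(E_{\beta_k})=T_j^{\pm1}(E_j)$, there are units $\eta_n\in A$ with

$$S_k(w)=\sum_n\eta_nF_j^{(n)}K_j^{\pm n}S_k(w_n).$$

Let $f_n:U^-\to\mathbb Q(q)$ send $F_j^{(n)}$ to $1$ and vanish on all weight spaces other than $\mathbb Q(q)F_j^{(n)}$. Then $f_n(U_A^-)\subset A$. By (F1), the element

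$$\eta_nS_k(w_n)=(f_n\otimes\varepsilon\otimes1)S_k(w)$$

lies in $U_A^+$. Hence $w_n\in U_A$. The opposite triangular decomposition proves the same claim for $w=\sum_n w_nE_{\beta_k}^{(n)}$.

Now group the terms of (2) by the exponent of $E_{\beta_0}$ and apply the claim. Group each resulting sum by the exponent of $E_{\beta_{-1}}$, apply the claim again, and continue. Its hypothesis holds at every step by (F3). After finitely many steps we obtain $\sum_bh_{ab}Y_b\in U_A$ for every $a$. Removing $E_{\beta_1},E_{\beta_2},\dots$ from the right in the same way gives $h_{ab}\in U_A$.

The argument applies equally to reversed expansions. It also shows that $u=0$ forces all coefficients to vanish. So reversed expansions are unique, and they exist by counting dimensions in each weight space. ∎

### 3.2. The rank-one identity

Put

$$J=\bigoplus_{a\ne0,\ b}X_aHY_b,$$

and write $\equiv$ for congruence modulo $J$. By (F2), $J\cap H=0$. Since the $X_a$ span a graded subalgebra, $J=\sum_{a\neq0}X_aU^+$. Thus $J$ is a right ideal.

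Let $\sigma$ be the linear form on the root lattice with $\sigma(\delta)=0$ and $\sigma(\alpha_i)=1$ for $i\in I_0$. All weights of $HY_b$ have $\sigma\le0$. Hence $J$ contains every homogeneous element of $U^+$ whose weight has $\sigma>0$. In particular it contains $E_i$ for $i\in I_0$, and $HX_a$ for $a\ne0$. Therefore

$$E_iU^+\subset J\quad(i\in I_0),\qquad HJU^+\subset J.\tag{3}$$

For $i\in I_0$ and a partition $\lambda$ having $n_k$ parts equal to $k$, put

$$Y_{i,\lambda}=\cdots E_{2\delta-\alpha_i}^{(n_2)}E_{\delta-\alpha_i}^{(n_1)}\in U_A^+.$$

**Lemma 4.** *If $\lambda$ has $n$ parts, then for some integer $d$,*

$$Y_{i,\lambda}E_i^{(n)}\equiv(-1)^nq_i^{d}\,\rho_i\big(P_\lambda(x;q_i^2)\big).$$

For $\lambda=(1^n)$, this is the purely imaginary term of the quantum Garland identity [CP, Lemma 5.1], which we do not use. Hall–Littlewood functions are also natural here from the viewpoint of the Hall algebra of $\mathbb P^1$ [Ka].

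*Proof.* Write $v=q_i$, $t=v^2$, $E=E_i$ and $y_k=E_{k\delta-\alpha_i}$, and omit $\rho_i$ from the notation.

We have $(v-v^{-1})E_{r\delta,i}=(1-t^r)p_r/r$. So the left side of (1) is $Q(z)$, and (1) says that

$$y_kE=t^{-1}Ey_k-\frac v{1-t}\,g_k.\tag{4}$$

Exponentiating (F4) gives

$$y_kQ(z)=Q(z)\sum_{s\ge0}\phi_sz^sy_{k+s},\tag{5}$$

where

$$\phi(z)=\sum_{s\geq 0}\phi_sz^s=\exp\Big(\sum_{r\ge1}\frac{t^r-t^{-r}}rz^r\Big)=\frac{1-t^{-1}z}{1-tz}.$$

We prove by induction on $n$ that, for all $k_1,\dots,k_n\ge1$,

$$y_{k_1}\cdots y_{k_n}E^{(n)}\equiv\gamma_n\,[z^{\mathbf k}]G_n,\qquad \gamma_n=\frac{(-1)^nv^{n(3-n)/2}}{(1-t)^n}.\tag{6}$$

The case $n=0$ is trivial. For $n\ge1$, move one factor $E$ to the left using (4). The term beginning with $E$ lies in $J$, so

$$y_{k_1}\cdots y_{k_n}E\equiv-\frac v{1-t}\sum_{j=1}^nt^{j-n}\,y_{k_1}\cdots y_{k_{j-1}}\,g_{k_j}\,y_{k_{j+1}}\cdots y_{k_n}.$$

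Next move $g_{k_j}$ to the left using (5). With $g_m=0$ for $m<0$,

$$y_{k_1}\cdots y_{k_{j-1}}g_{k_j}=\sum_{s_1,\dots,s_{j-1}\ge0}\phi_{s_1}\cdots\phi_{s_{j-1}}\;g_{k_j-s_1-\dots-s_{j-1}}\;y_{k_1+s_1}\cdots y_{k_{j-1}+s_{j-1}}.$$

Multiply on the right by $E^{(n-1)}$, and apply the induction hypothesis and (3). Writing $G^{(j)}$ for $G_{n-1}$ in the variables other than $z_j$, we get

$$[n]_i\,y_{k_1}\cdots y_{k_n}E^{(n)}\equiv-\frac{v\gamma_{n-1}}{1-t}\,[z^{\mathbf k}]\sum_{j=1}^nt^{j-n}Q(z_j)G^{(j)}\prod_{l<j}\phi(z_j/z_l).\tag{7}$$

By the definitions of $G_n$ and $\phi$,

$$Q(z_j)G^{(j)}=G_n\prod_{l<j}\frac{z_l-tz_j}{z_l-z_j}\prod_{l>j}\frac{z_j-tz_l}{z_j-z_l},\qquad \frac{z_l-tz_j}{z_l-z_j}\,\phi(z_j/z_l)=t^{-1}\frac{z_j-tz_l}{z_j-z_l}.$$

So the sum in (7) equals

$$t^{1-n}G_n\sum_{j=1}^n\prod_{l\ne j}\frac{z_j-tz_l}{z_j-z_l}=t^{1-n}\,\frac{1-t^n}{1-t}\,G_n=v^{1-n}[n]_i\,G_n.$$

The first equality follows by setting $w=0$ in the partial fraction expansion

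$$\prod_{l=1}^n\frac{w-tz_l}{w-z_l}=1+(1-t)\sum_{j=1}^n\frac{z_j}{w-z_j}\prod_{l\ne j}\frac{z_j-tz_l}{z_j-z_l}.$$

Since $\gamma_n=-v^{2-n}\gamma_{n-1}/(1-t)$, this proves (6).

Finally, take $\mathbf k=\lambda$ in (6) and divide by $\prod_k[n_k]_i!$. The lemma follows from (F5), because $1-t^s=(1-t)v^{s-1}[s]_i$. ∎

### 3.3. The imaginary part

**$L\subset H\cap U_A$.** The product $Y_{i,\lambda}E_i^{(n)}$ lies in $U_A^+$. By Lemma 4, its coefficient $h_{00}$ is a unit times $\rho_i(P_\lambda(x;q_i^2))$. By Lemma 3, this coefficient lies in $U_A$. These elements generate $L$ by (F5).

**$H\cap U_A\subset L$.** Let $h\in H\cap U_A$ have weight $m\delta$. We use induction on $m$, the case $m=0$ being clear.

Let $m>0$. Since $h\in U_A^+$, it is a sum of products $uE_i^{(n)}$ with $i\in I$, $n\ge1$, and $u\in U_A^+$ of weight $m\delta-n\alpha_i$. Expand each $u$ as in (2). By Lemma 3, the coefficients lie in $H\cap U_A$. Their weights are smaller than $m\delta$, so they lie in $L$ by induction.

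The terms with $a\ne0$ belong to the right ideal $J$. Thus $h$ is congruent to a sum of terms

$$h'\,Y_b\,E_i^{(n)},\qquad h'\in L,$$

in each of which $Y_b$ has weight $-n\alpha_i$ modulo $\mathbb Z\delta$.

Every root occurring in $Y_b$ has the form $k\delta-\alpha$ with $\alpha\in\Phi_0^+$. These $\alpha$, counted with multiplicity, must therefore add up to $n\alpha_i$ modulo $\mathbb Z\delta$. For $i=0$ their sum would be $-n\theta$, which is impossible. So $i\in I_0$. **Since $\alpha_i$ is simple, every $\alpha$ equals $\alpha_i$, and there are exactly $n$ of them.**

Moreover, $k\delta-\alpha_i$ precedes $(k+1)\delta-\alpha_i$ in the list $\beta_1,\beta_2,\dots$. Indeed, each initial segment of this list is the set of positive roots made negative by a Weyl group element, and that element fixes $\delta$. Hence $Y_b=Y_{i,\lambda}$ for a partition $\lambda$ with $n$ parts.

By Lemma 4 and (3), each term $h'Y_bE_i^{(n)}$ is congruent to an element of $L$. So $h$ is congruent to an element of $L$. Since $J\cap H=0$, we conclude that $h\in L$.

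We have proved $H\cap U_A=L$. As the divided powers of real root vectors lie in $U_A^+$, Lemma 3 gives the decomposition of $U_A^+$ in both orders. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

By extension of scalars, it suffices to take $R=\mathbb Q[q,q^{-1}]$. Since $\mathbb Q\otimes\Lambda=\mathbb Q[p_1,p_2,\dots]$, the algebra $RL$ is the polynomial ring over $R$ on the $\hat E_{r\delta,i}$. Ordinary factorials are units in $R$. So Theorem 1 shows that $B_+$, in either order, is an $R$-basis of $RU_A^+$.

Applying $\Omega$, which exchanges the two orders, gives the assertion for $B_-$. The assertions for $RU_A$ then follow from (F1). ∎

## 5. Remarks

### 5.1. The toral factor

Definition 4.3 of [Gav] prints the toral basis as

$$\prod_{i\in I}K_i^{-\lfloor m_i/2\rfloor}\begin{bmatrix}K_i;0\\ m_i\end{bmatrix},\qquad m_i\geq 0,$$

and Lemma 4.4 there refers to [L1, Theorem 6.7] for the proof. Read literally, this set does not span $U^0$. The two characters sending all $K_i$ to $1$ and all $K_i$ to $-1$ both kill every member except $1$. They therefore agree on its span, which cannot contain $K_i$.

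Theorem 2 uses the basis from the cited theorem of Lusztig. Any other $R$-basis of $RU_A^0$ would serve equally well.

### 5.2. The choice of sequence

Periodicity is no restriction. Suppose that a sequence $(i_k)$ enumerates the two families of real roots as in §2.2, which is the property stated in [Gav, §2.1]. Fix $N$. By inclusion of inversion sets, a sufficiently dominant translation $\tau$ has one reduced word beginning with $i_1,\dots,i_N$ and one ending with $i_{-N},\dots,i_0$. Their concatenation is a reduced word for $\tau^2$, and its periodic extension agrees with the given sequence for $|k|\le N$. Each weight space involves only finitely many root vectors, so both theorems hold for the given sequence.

In [Be1], relation (F4) is written using the standard identification

$$E_{k\delta-\alpha_i}=T_{\omega_i}^k(-K_i^{-1}F_i),$$

where $\omega_i$ is a fundamental coweight; compare [BCP, Lemma 1.5]. This is immediate for a reduced word of $\tau$ beginning with one for $\omega_i^k$. It then holds for every reduced word. Indeed, a braid move changes only root vectors whose roots are positive combinations of the two outer roots of the move. Those two roots are non-proportional negative roots modulo $\delta$, so $k\delta-\alpha_i$ is never such a combination.

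### 5.3. Gavarini's conjectures

Theorem 1 turns the two conjectures in [Gav, §5.6] into questions about symmetric functions. Fix $i\in I_0$, put $t=q_i^2$, and omit $\rho_i$.

*Conjecture A holds*, with the toral correction above. This is also a consequence of [BN]. The imaginary vectors of [Gav, (5.10)] satisfy

$$\sum_{s\ge0}\dot E^{[k]}_{[s;i]}z^s=\exp\Big(\sum_{r\ge1}\frac{t^{kr}p_{kr}}rz^r\Big).$$

The automorphism $p_r\mapsto-p_r$ of $\Lambda$ sends $\dot E^{[k]}_{[s;i]}$ to a unit times the elementary symmetric function $e_s(x_1^k,x_2^k,\dots)$. The product $\prod_ke_{n_k}(x_1^k,x_2^k,\dots)$ is the monomial symmetric function of $(1^{n_1}2^{n_2}\cdots)$ plus an integer combination of those with fewer parts. So the products $\prod_k\dot E^{[k]}_{[n_k;i]}$ form an $A$-basis of $A\otimes\Lambda$. Theorem 1 now gives Conjecture A, and with it [Gav, Theorem 5.5].

*Conjecture B is false in every type.* By (4), Gavarini's vectors $\tilde E_{(k\delta,i)}=t^{-1}Ey_k-y_kE$ satisfy

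$$q_i\tilde E_{(k\delta,i)}=\frac{t\,g_k}{1-t}=tP_{(k)}.$$

His recursion (5.12) then gives

$$\dot E^{\langle2\rangle}_{[2;i]}=\frac{t^2P_{(2)}^2+tP_{(4)}}{1+t^{-1}}.$$

A monomial of degree $k$ involving exactly $s$ variables has coefficient $(1-t)^{s-1}$ in $P_{(k)}$. So the coefficient of $x_1^3x_2$ in $\dot E^{\langle2\rangle}_{[2;i]}$ is

$$\frac{t^2(1-t)(1+2t)}{1+t}\notin A.$$

By Theorem 1, this member of the conjectured basis does not lie in $U_A$.
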